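\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\cO}{\mathcal O}
\newcommand*\dd{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dom}{dom}

\title{Super-expanders and warped cones: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sawicki's theorem that a warped cone $\cO_\Gamma Y$ is quasi-isometric to an expander with respect to a Banach space $X$ exactly when the action has a spectral gap in $L^2(Y;X)$. We couple a level of the cone with an arbitrary bounded degree graph quasi-isometric to it, and both implications then follow from the same triangle inequality. For partially defined maps, the proof also removes a hypothesis on the boundaries of their domains.
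\end{abstract}

\maketitle

\section{Results}

This note gives a short, self-contained proof of the main theorem of Sawicki \cite{Saw}. An action of a finitely generated group $\Gamma$ on a compact metric space $Y$ determines a family of metric spaces $\cO_\Gamma Y=(Y,d_t)_{t>0}$, the warped cone of Roe \cite{Roe}. The metric $d_t$ is obtained by stretching $Y$ by the factor $t$ and turning each generator into a shortcut of length $1$. The theorem decides when this family has the large scale geometry of an expander.

\begin{thm}[{\cite[Theorem 1.1]{Saw}}]\label{main}
Suppose that a finitely generated group $\Gamma$ acts by Lipschitz homeomorphisms on a compact, geodesic, Ahlfors regular space $(Y,d,\mu)$. For every Banach space $X$, the warped cone $\cO_\Gamma Y$ is quasi-isometric to an expander with respect to $X$ if and only if the action has a spectral gap in $L^2(Y,\mu;X)$.
\end{thm}

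Its principal application is the following.

\begin{cor}[{\cite[Corollary 1.2]{Saw}}]\label{cor}
Suppose in addition that the action is ergodic and preserves $\mu$, and that $\Gamma$ has Lafforgue's Banach property (T). If $X$ has non-trivial type, then graphs of bounded degree quasi-isometric to $\cO_\Gamma Y$ always form an expander with respect to $X$.
\end{cor}

We prove Theorem \ref{main} directly in its general form, for finite sets $S$ of partially defined bi-Lipschitz maps (Theorem \ref{main plus}). In \cite[Theorem 4.2]{Saw} that form carries the hypothesis $\mu(\partial\dom s)=0$ for $s\in S$, which we do not need.

\subsection*{Super-expanders}
A super-expander is a family of graphs that is an expander with respect to every super-reflexive Banach space. Lafforgue \cite{Laf1,Laf2} found the first ones among finite quotients of groups, and Mendel and Naor \cite{MN} built others from zig-zag products. Corollary \ref{cor} supplies a third, dynamical, source.

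\subsection*{Previous work}
Dru\c{t}u and Nowak \cite{DN} drew attention to warped cones over actions with a spectral gap. Nowak and Sawicki \cite{NS} showed that a gap in $L^2(Y,\mu;X)$ obstructs coarse embeddings of the cone into $X$. Vigolo \cite{Vig} had the idea of comparing the levels with graphs, and he proved the equivalence for classical expanders by isoperimetric arguments.

The only earlier proof of Theorem \ref{main} known to us is the original one. It first shows, by counting paths, that expansion with respect to $X$ is a quasi-isometry invariant of bounded degree graphs. It then partitions $Y$ into cells, builds on them a model graph with two types of edges, and compares sums over these edges with integrals over $Y$. In the harder implication, from expansion to the gap, this comparison involves four error terms and a separate treatment of the cells near the boundaries of the domains.

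\subsection*{Further developments}
De Laat and Vigolo \cite{dLV} gave a short proof that a spectral gap prevents the graphs from embedding coarsely into $X$. Their argument addresses neither the Poincar\'e inequality nor the converse. The coarse geometry of expanders coming from warped cones has since been studied in \cite{AKLS,FNvL}, among other works.

\subsection*{Methods and outline of the paper}
We work with whichever graph $G$ is given, so we need no invariance lemma and no estimates on a model graph. A quasi-isometry $j\colon G\to (Y,d_t)$ defines the set $\Omega$ of pairs $(y,v)$ with $y$ close to $j(v)$. By Fubini's theorem, $\Omega$ couples $\mu$ with the uniform measure on $G$, up to bounded densities. Functions on $Y$ and on $G$ can therefore be compared pointwise on $\Omega$, and a Poincar\'e inequality passes in either direction in one line. The only limit in $t$ is monotone: warped balls shrink to balls in orbits. This replaces all the error terms, including the one coming from the boundaries.

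Several ingredients are borrowed. Sampling a continuous function at vertices, and extending a function on vertices to a step function, are as in \cite{Saw}. The gradient at scale $R$, and its use for carrying inequalities across quasi-isometries, come from Tessera \cite{Tes}, following Kanai \cite{Kan} and Coulhon and Saloff-Coste \cite{CSC}. Lemmas \ref{levels} and \ref{net} are versions of standard facts from \cite{Roe,Vig,Saw}. For group actions, the shrinking of warped neighbourhoods also appears in the work of Li, Vigolo and Zhang \cite{LVZ}. Whatever we need of this for the theorem is proved below.

Sections \ref{sec:expanders} and \ref{sec:gaps} write expansion and the spectral gap as one and the same inequality. Section \ref{sec:proofs} contains the proof, whose main step is in Section \ref{subsec:Poincare}.

\section{Expanders}\label{sec:expanders}

Throughout, $X$ is a Banach space with norm $|\cdot|$, and $\|\cdot\|$ denotes the $L^2$-norm of a scalar or $X$-valued function on a probability space. A graph is identified with its vertex set. It carries the path metric $\rho$ and, when finite, the uniform probability measure.

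We write $a\lesssim b$ for $a\leq Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. The constant $C$ may depend on fixed data, such as $X$, $Y$, $S$, a scale $R$, a degree bound or quasi-isometry constants. It never depends on a function, on a point, or on the member of a family. In particular, it never depends on the level $t$.

\begin{defi}\label{expander}
A family of finite graphs is \emph{an expander with respect to $X$} if the degrees are bounded by some $D$, the cardinalities are unbounded, and
\[
\frac{1}{\# G}\sum_{v,w\in G}|g(v)-g(w)|^2\lesssim\sum_{v\sim w}|g(v)-g(w)|^2
\]
for all graphs $G$ of the family and all $g\colon G\to X$.
\end{defi}

For a function $f$ on a probability space, put
\[
\sigma(f)=\Big(\iint|f(u)-f(v)|^2\dd u\dd v\Big)^{1/2}.
\]
This is a seminorm bounded by $2\|f\|$, so
\begin{equation}\label{triangle}
\sigma(f)\leq\sigma(g)+2\|f-g\|.
\end{equation}
For a function $f$ on a graph and an integer $R\geq1$, the \emph{gradient at scale $R$} is
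\[
\nabla_Rf(u)=\sup\{|f(u)-f(v)|:\rho(u,v)\leq R\}.
\]
The sum over ordered pairs $v\sim w$ in Definition \ref{expander} lies between $\#G\,\|\nabla_1g\|^2$ and $D\,\#G\,\|\nabla_1g\|^2$. The left-hand side equals $\#G\,\sigma(g)^2$. Hence the inequality defining expansion reads
\begin{equation}\label{PG}
\sigma(g)\lesssim\|\nabla_1g\|\qquad(g\colon G\to X).
\end{equation}

\section{Spectral gaps}\label{sec:gaps}

From now on, $(Y,d)$ is a compact metric space with more than one point, and $\mu$ is a Borel measure on it, normalised to have mass $1$. We assume that $\mu$ is \emph{Ahlfors regular}: for some $m>0$, open balls satisfy $\mu(B(y,r))\asymp r^m$ uniformly in $y\in Y$ and $0<r\leq\diam Y$. The upper bound then holds for all $r>0$.

We also fix a finite set $S=S^{-1}$ of Lipschitz homeomorphisms $s\colon\dom s\to\im s$ between closed subsets of $Y$, with a common Lipschitz constant $L\geq3$. We write $sU$ for $s(U\cap\dom s)$. In the case of an action, $S$ is a symmetric generating set of $\Gamma$.

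\begin{defi}\label{gap}
We say that $S$ (or the action) has \emph{a spectral gap in $L^2(Y,\mu;X)$} if all $f$ in this Bochner space satisfy
\[
\sigma(f)^2\lesssim\sum_{s\in S}\int_{\dom s}|f(y)-f(sy)|^2\dd\mu(y).
\]
\end{defi}

Let $Y_\infty$ be the \emph{orbit graph}, whose vertex set is $Y$ and whose edges join $y$ to $sy$. For a function $f$ on $Y$, the symbol $\nabla_Rf$ refers to this graph. It is a maximum over finitely many words in $S$, so it is measurable when $f$ is. The sum in Definition~\ref{gap} lies between $\|\nabla_1f\|^2$ and $\#S\,\|\nabla_1f\|^2$. Hence the spectral gap reads
\begin{equation}\label{PY}
\sigma(f)\lesssim\|\nabla_1f\|\qquad(f\in L^2(Y,\mu;X)).
\end{equation}

In both \eqref{PG} and \eqref{PY}, the scale of the gradient is immaterial.

\begin{lem}\label{scale}
Fix $R$ and $D$. On $Y_\infty$, and on finite graphs with degrees at most $D$, all square-integrable $X$-valued functions satisfy
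$\|\nabla_Rf\|\lesssim\|\nabla_1f\|\lesssim\|f\|$.
\end{lem}

\begin{proof}
For a function $a\geq0$, let $Ta(u)=\max\{a(v):\rho(u,v)\leq1\}$. The triangle inequality gives
\[
\nabla_1f\leq2T|f|\qquad\text{and}\qquad\nabla_{R+1}f\leq\nabla_1f+T\nabla_Rf,
\]
so it is enough to know that $\|Ta\|\lesssim\|a\|$. On a finite graph, $\|Ta\|^2\leq(D+1)\|a\|^2$. On $Y_\infty$ we have $\|Ta\|^2\leq\|a\|^2+\sum_s\int_{\dom s}a(sy)^2\dd\mu(y)$, and we only need $\mu(sK)\lesssim\mu(K)$ for $s\in S$ and Borel sets $K\subseteq\dom s$.

This is trivial if $S$ preserves $\mu$. In general, by inner regularity we may take $K$ compact. For small $r$, let $N$ be the size of a maximal $r$-separated subset of $K$. Then $sK$ is covered by $N$ balls of radius $Lr$, while the $r$-neighbourhood $K_r$ of $K$ contains $N$ disjoint balls of radius $r/2$. Thus $\mu(sK)\lesssim Nr^m\lesssim\mu(K_r)$, and we let $r\to0$.
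\end{proof}

\subsection{Examples}
Many actions with a spectral gap are listed in \cite{NS,Saw,Vig}. We quote one class, which is used only for Corollary \ref{cor}.

\begin{fact}[{see \cite{Laf2} and \cite[Section 2]{dLV}}]\label{T}
Let $\Gamma$ have Lafforgue's (strong) Banach property (T) and act ergodically on $(Y,\mu)$, preserving $\mu$. If $X$ has non-trivial type, then $\|f\|\lesssim\max_{s\in S}\|f-f\circ s\|$ for all $f\in L^2(Y,\mu;X)$ of mean zero.
\end{fact}

\section{Proof of the main results}\label{sec:proofs}

\begin{defi}\label{warped}
For $t>0$, let $d_t$ be the largest metric on $Y$ such that $d_t\leq td$ and $d_t(y,sy)\leq1$ whenever $s\in S$ and $y\in\dom s$. The family $\cO_SY=(Y,d_t)_{t>0}$ is \emph{the warped cone}. For an action it is denoted by $\cO_\Gamma Y$.
\end{defi}

Theorem \ref{main} is contained in the next statement.

\begin{thm}\label{main plus}
Let $(Y,d,\mu)$ and $S$ be as in Section \ref{sec:gaps}, with $Y$ geodesic. For every Banach space $X$, the following are equivalent:
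\begin{enumerate}[label=\textup{(\roman*)}]
\item $S$ has a spectral gap in $L^2(Y,\mu;X)$;
\item every family of finite graphs of uniformly bounded degree that is quasi-isometric to $\cO_SY$ is an expander with respect to $X$;
\item $\cO_SY$ is quasi-isometric to some expander with respect to $X$.
\end{enumerate}
\end{thm}

\subsection{Quasi-isometries}

\begin{defi}\label{QI}
Maps $j_t\colon M_t\to N_t$ between metric spaces form \emph{a quasi-isometry} of families if there is an integer $A\geq1$, independent of $t$, such that
\[
A^{-1}d_{M_t}(v,v')-A\leq d_{N_t}(j_tv,j_tv')\leq A\,d_{M_t}(v,v')+A
\]
for all $v,v'\in M_t$, and every point of $N_t$ is within distance $A$ of $j_t(M_t)$.
\end{defi}

Being quasi-isometric is an equivalence relation, and we use this to regard each level as a graph on all of $Y$. Call $y,y'\in Y$ \emph{adjacent in $Y_t$} if
\[
d(y,y')\leq1/t\qquad\text{or}\qquad y'=sy\ \text{ for some }s\in S.
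\]
Every point is adjacent to itself. Apart from these loops, $t=\infty$ gives the orbit graph. Write $\rho_t$ for the path metric of $Y_t$, $B_t(y,R)$ for its closed balls, and $\nabla^t_R$ for its gradients.

As the domains are closed, adjacency is a closed subset of $Y^2$. Hence the set $W_t\subseteq Y^{R+1}$ of walks $(w_0,\dots,w_R)$ in $Y_t$ is compact, and so are the balls $B_t(y,R)$. Directly from the definition of adjacency,
\begin{equation}\label{walks}
W_t\text{ decreases with }t\qquad\text{and}\qquad\bigcap_{t<\infty}W_t=W_\infty.
\end{equation}

From here on $t$ is finite and $r=r(t)=\min(1/t,\diam Y)$.

\begin{lem}\label{levels}
We have $d_t\leq\rho_t\leq2d_t+1$, so $\cO_SY$ is quasi-isometric to $(Y_t)_{t>0}$. Moreover, $\mu(B_t(y,R))\asymp r^m$ for each fixed integer $R\geq1$.
\end{lem}

\begin{proof}
Adjacent points are at $d_t$-distance at most $1$, so $d_t\leq\rho_t$. By maximality, $d_t(y,y')$ is the infimum of the costs $c=k+\sum_{i=0}^ktd(a_i,b_i)$ of chains $y=a_0,b_0,\dots,a_k,b_k=y'$ with $a_i=s_ib_{i-1}$ and $s_i\in S$. Cut a geodesic from $a_i$ to $b_i$ into at most $td(a_i,b_i)+1$ pieces of length at most $1/t$. This turns the chain into a walk in $Y_t$ with at most $2c+1$ steps.

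The ball $B_t(y,R)$ contains $B(y,r)$, which gives the lower bound on its measure. For the upper bound, let $U$ have $d$-diameter at most $\delta$, where $\delta\geq r$. A point adjacent to a point of $U$ lies in the closed $r$-neighbourhood of $U$ or in one of the sets $sU$. These are $\#S+1$ sets of diameter at most $L\delta$. By induction, $B_t(y,R)$ is covered by $(\#S+1)^R$ sets of diameter at most $L^Rr$.
\end{proof}

\subsection{Construction of graphs}

The next lemma gives (ii)$\implies$(iii) and plays no further role.

\begin{lem}\label{net}
Some family of finite graphs of uniformly bounded degree is quasi-isometric to $(Y_t)_{t>0}$.
\end{lem}

\begin{proof}
Let $Z$ be a maximal $r$-separated subset of $(Y,d)$, and join distinct $z,z'\in Z$ when $\rho_t(z,z')\leq3$. Every point of $Y$ is adjacent in $Y_t$ to a point of $Z$. Moving the inner points of a walk in $Y_t$ to adjacent points of $Z$ shows that $\rho\leq\rho_t$ on $Z$, and clearly $\rho_t\leq3\rho$. So the inclusions $Z\subseteq Y_t$ form a quasi-isometry. The balls $B(z',r/2)$ about the neighbours $z'$ of a vertex $z$ are disjoint, have measure $\asymp r^m$, and lie in $B_t(z,4)$. By Lemma \ref{levels}, their number is bounded.
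\end{proof}

\subsection{Poincar\'e inequalities}\label{subsec:Poincare}

Let $(G_t)_{t>0}$ be \emph{any} family of finite graphs with degrees at most $D$ that is quasi-isometric to $\cO_SY$. Choose a quasi-isometry $(j_t\colon G_t\to Y_t)$ with constant $A$, and put $R=4A^2$. For a given $t$, write $G=G_t$ and $j=j_t$, and define
\[
\Omega=\{(y,v)\in Y\times G:\rho_t(y,jv)\leq A\}.
\]
Any two pairs $(y,v),(y',v')\in\Omega$ satisfy
\begin{align}
\rho(v,v')\leq1&\implies\rho_t(jv,jv')\leq2A\implies\rho_t(y,y')\leq R,\label{GtoY}\\
\rho_t(y,y')\leq1&\implies\rho_t(jv,jv')\leq3A\implies\rho(v,v')\leq R.\label{YtoG}
\end{align}

\begin{lem}\label{coupling}
There is a probability measure on $\Omega$ whose marginals have densities $\asymp1$ with respect to $\mu$ and to the uniform measure on $G$. Moreover, $\#G\asymp r^{-m}$.
\end{lem}

\begin{proof}
Restrict to $\Omega$ the product of $\mu$ and the counting measure. Each $y\in Y$ occurs in at least one pair of $\Omega$, and in at most $(D+1)^R$ pairs by \eqref{YtoG} with $y'=y$. So the marginal on $Y$ has density $\asymp1$, and the total mass is $\asymp1$. The marginal on $G$ gives each vertex $v$ the mass $\mu(B_t(jv,A))\asymp r^m$. Summing over $v$, we get $r^m\asymp1/\#G$. It remains to divide by the total mass.
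\end{proof}

We now regard functions on $Y$ and functions on $G$ as functions on $\Omega$. By Lemma~\ref{coupling}, this changes $\|\cdot\|$ and $\sigma$ only by bounded factors. In particular, \eqref{PG} and \eqref{PY} mean the same whether their two sides are computed on $\Omega$ or on the original space.

\begin{proof}[Expansion $\implies$ spectral gap]
Assume (iii), and let $(G_t)$ be the expander that it provides. Both sides of \eqref{PY} are continuous seminorms on $L^2(Y,\mu;X)$, by \eqref{triangle} and Lemma \ref{scale}. Continuous functions are dense, so we may assume that $f$ is continuous.

Put $g=f\circ j$. If $(y,v)\in\Omega$ and $\rho(v,v')\leq1$, then \eqref{GtoY} with $y'=jv'$ gives $|f(y)-g(v')|\leq\nabla^t_Rf(y)$. Thus $|f-g|\leq\nabla^t_Rf$ and $\nabla_1g\leq2\nabla^t_Rf$ pointwise on $\Omega$. By \eqref{triangle} and \eqref{PG},
\begin{equation}\label{oneline}
\sigma(f)\leq\sigma(g)+2\|f-g\|\lesssim\|\nabla_1g\|+\|f-g\|\leq3\|\nabla^t_Rf\|.
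\end{equation}

For $\lambda\geq0$, the set $\{\nabla^t_Rf\geq\lambda\}$ is the image of the compact set
\[
\{w\in W_t:|f(w_0)-f(w_R)|\geq\lambda\}
\]
under $w\mapsto w_0$. In particular, $\nabla^t_Rf$ is Borel. Continuous images commute with decreasing intersections of compact sets, so \eqref{walks} shows that the bounded functions $\nabla^t_Rf$ decrease pointwise to $\nabla_Rf$. Read the two ends of \eqref{oneline} on $(Y,\mu)$ and let $t\to\infty$. Dominated convergence and Lemma \ref{scale} give $\sigma(f)\lesssim\|\nabla_Rf\|\lesssim\|\nabla_1f\|$, which is (i).
\end{proof}

\begin{proof}[Spectral gap $\implies$ expansion]
Assume (i), let $(G_t)$ be any family as in (ii), and let $g\colon G\to X$. Order the vertices of $G$, and let $q(y)$ be the first $v$ with $(y,v)\in\Omega$. Then $f=g\circ q$ is a Borel function with finitely many values.

If $(y,v)\in\Omega$ and $y'$ equals $y$ or some $sy$, then \eqref{YtoG} with $v'=q(y')$ gives $|g(v)-f(y')|\leq\nabla_Rg(v)$. Thus $|f-g|\leq\nabla_Rg$ and $\nabla_1f\leq2\nabla_Rg$ pointwise on $\Omega$. By \eqref{triangle}, \eqref{PY} and Lemma \ref{scale},
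\[
\sigma(g)\leq\sigma(f)+2\|f-g\|\lesssim\|\nabla_1f\|+\|f-g\|\leq3\|\nabla_Rg\|\lesssim\|\nabla_1g\|.
\]
This is \eqref{PG}. The cardinalities $\#G_t\asymp r(t)^{-m}$ are unbounded, so (ii) holds.
\end{proof}

Together with Lemma \ref{net}, this proves Theorem \ref{main plus}, and hence Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{cor}]
For $f$ of mean zero, Fact \ref{T} gives $\sigma(f)\leq2\|f\|\lesssim\|\nabla_1f\|$. Adding a constant to $f$ changes neither $\sigma(f)$ nor $\nabla_1f$. So condition (i) of Theorem \ref{main plus} holds, and (ii) is the claim.
\end{proof}

\subsection{Remarks}
We end by recording where the hypotheses enter.

\smallskip\noindent1. Of the domains we used only that they are closed, which makes the sets in \eqref{walks} compact. Theorem \ref{main plus} therefore also covers domains such as Cantor sets of positive measure, which the hypothesis $\mu(\partial\dom s)=0$ excludes.

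\smallskip\noindent2. That $Y$ is geodesic was used only for the inequality $\rho_t\leq2d_t+1$.

\smallskip\noindent3. As in \cite{Saw}, expansion along any unbounded set of levels already implies the spectral gap, since the limit in \eqref{oneline} may be taken along that set.

\smallskip\noindent4. The proof works with any exponent $p\in[1,\infty)$ in place of $2$. Of the target it uses only the triangle inequality and the density of continuous maps. It thus also yields the versions for other exponents and for metric targets pointed out in \cite{Saw}.

\end{document}
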